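\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Regularity for nonlocal Schr\"odinger equations]{A direct proof of the regularity estimates for nonlocal Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Fall's H\"older estimates for solutions $u$ of $(-\Delta)^s_au+Vu=f$, and for the quotient $u/d^s$ up to a $C^{1,\gamma}$ boundary. The anisotropy $a$ is only measurable, and $V,f$ belong to a Morrey space. The interior estimate follows from the heat kernel. At a flat boundary we use a Wiener--Hopf formula, and a curved boundary is reduced to a flat one by a comparison in $L^1$. The argument needs no blow-up, no Liouville theorem and no estimate of the operator on $d^s$.
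\end{abstract}

\maketitle

\section{Introduction}

Fix $N\geq1$, $s\in(0,1)$ and an open set $\Omega\subset\R^N$. This paper is about the H\"older regularity, inside $\Omega$ and up to its boundary, of solutions to
\[
Lu+Vu=f\quad\text{in }\Omega,\qquad u=0\quad\text{in }\Omega^c .
\]
Here $L=(-\Delta)^s_a$ is the anisotropic fractional Laplacian,
\[
L\varphi(x)=PV\int_{\R^N}(\varphi(x)-\varphi(x-y))K(y)\,dy,\qquad K(y)=\frac{a(y/|y|)}{|y|^{N+2s}},
\]
and $a$ is a measurable function such that, for some $\Lambda>0$,
\begin{equation}\label{eq:a}
a(-\theta)=a(\theta),\qquad \Lambda\leq a(\theta)\leq\Lambda^{-1}\qquad\text{for }\theta\in S^{N-1}.
\end{equation}

Near the boundary the natural object is $u/d^s$, where $d(x)=\operatorname{dist}(x,\Omega^c)$. For bounded data its H\"older continuity is due to Ros-Oton and Serra \cite{RS1,RS2,RS3}. Grubb \cite{Grubb} allowed $f\in L^p$, $p>N/s$, when $a$ and $\Omega$ are smooth. Fall \cite{Fall} then treated measurable $a$, domains of class $C^{1,\gamma}$, and $V,f$ in a Morrey space. His proof is a succession of blow-up arguments. It rests on a coercivity inequality for Kato potentials, on Caccioppoli and De Giorgi estimates, and on the Liouville theorems and the bound for $Ld^s$ of Ros-Oton and Serra.

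Two later works recover parts of this result, both with $V=0$. Kim and Weidner \cite{KW} estimate $u/d^s$ for $L^p$ data and H\"older continuous coefficients by a Campanato iteration, taking the boundary theory for translation invariant operators as an input. Teymurazyan and Urbano \cite{TU} obtain the sharp interior estimate for Morrey data from the fundamental solution, using the estimates of \cite{Fall} for the homogeneous equation. Our purpose is to prove the whole theorem directly, without any previous regularity theory.

We write $\cM_\beta$ and $\cL^1_s$ for the spaces of locally integrable functions defined by the norms
\[
\|f\|_{\cM_\beta}=\sup_{x\in\R^N,\ 0<r<1}r^{\beta-N}\int_{B_r(x)}|f|,\qquad
\|u\|_{\cL^1_s}=\int_{\R^N}\frac{|u(x)|}{1+|x|^{N+2s}}\,dx .
\]
For $\sigma\in(1,2)$, $C^\sigma$ means $C^{1,\sigma-1}$. For $\sigma=1$ it means the Zygmund class, whose seminorm is $\sup|u(x+y)+u(x-y)-2u(x)|/|y|$.

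\begin{theorem}[{\cite[Theorem 1.1]{Fall}}]\label{th:main}
Let $s\in(0,1)$, $\beta\in(0,2s)$, and let $a$ satisfy \eqref{eq:a}. Let $\Omega$ be of class $C^{1,\gamma}$, $\gamma>0$, near $0\in\partial\Omega$. Suppose that $f,V\in\cM_\beta$ and that $u\in H^s(B_1)\cap\cL^1_s$ solves $Lu+Vu=f$ in $\Omega\cap B_1$.
\begin{enumerate}
\item[(i)] For every $\Omega_1\subset\subset\Omega\cap B_1$,
\[
\|u\|_{C^{2s-\beta}(\Omega_1)}\leq C\big(\|u\|_{\cL^1_s}+\|f\|_{\cM_\beta}\big).
\]
\item[(ii)] If $\beta<s$ and $u=0$ in $B_1\setminus\Omega$, then for some $\varrho>0$,
\[
\|u/d^s\|_{C^{\min(\gamma,s-\beta)}(B_\varrho\cap\overline\Omega)}\leq C\big(\|u\|_{\cL^1_s}+\|f\|_{\cM_\beta}\big).
\]
\end{enumerate}
The constants $C,\varrho$ depend only on $N,s,\beta,\gamma,\Lambda,\Omega,\Omega_1$ and $\|V\|_{\cM_\beta}$.
\end{theorem}

The estimates in \cite{Fall} have the additional term $\|u\|_{L^2(B_1)}$ on the right. Since $L^p\subset\cM_{N/p}$, part (ii) covers $V,f\in L^p(B_1)$ with $p>N/s$, which is \cite[Corollary 1.2]{Fall}. The extensions to variable kernels in \cite[Section 1.1]{Fall} are not considered here.

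\begin{remark}
The exponent $2s-\beta=1$ is left out in \cite[(1.5)]{Fall}, and there the Zygmund class cannot be replaced by the Lipschitz class; see also \cite{TU}. Indeed, let $u=x_1\log|x|$ and $\beta=2s-1>0$. Since $Lx_1=0$, $Lu$ is homogeneous of degree $-\beta>-N$. It is bounded on the unit sphere, so it belongs to $\cM_\beta$. But $u$ is not Lipschitz.
\end{remark}

The proof has three steps. First, differentiating the convolution of $u$ with the heat kernel in time gives the interior estimate. The same computation, applied to $|u|$, bounds $u$ up to the boundary. After that $Vu$ is part of the right-hand side.

Second, in the half-space $H=\{x_N>0\}$ the problem is solved by a formula. There is a probability density $\mu$ on $H$ such that $Lv+v=G$ in $H$ and $v=0$ in $H^c$ imply
\[
v(x)=\int_{\{0<y_N<x_N\}}W(x-y)\mu(y)\,dy,\qquad W(x)=\int G(x+y)\mu(y)\,dy .
\]
If $G$ is bounded then $W\in C^s$. So $v(x)$ is an average of a H\"older function, multiplied by a function of $x_N$ alone, and the expansion $v=c\,x_N^s+O(|x|^{2s})$ follows.

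Third, if $\partial\Omega$ lies in a slab of width $\delta$, the function $(x_N)_+^s-(x_N-\delta)_+^s$ controls the difference between $u$ and a solution in a half-ball. This function has size $\delta^s$ in $L^\infty$, but only $\delta$ in $L^1_{\loc}$. For this reason a single iteration in $L^1$ reaches the exponent $\min(\gamma,s-\beta)$.

The tools have a long history. Wiener--Hopf factorization is the basis of the theory for smooth symbols \cite{Eskin,Grubb}, and Grube and Ros-Oton \cite{GR} use it to prove a Liouville theorem on the half-line. The factor $\mu$ and the formula above come from the fluctuation theory of L\'evy processes \cite[Chapter VI]{Bertoin}, \cite{TT,KMP}; our decomposition \eqref{eq:mixture} is related to the stick-breaking representation \cite{GM}. Comparison with shifted half-space solutions goes back to Ladyzhenskaya and Ural'tseva, and is used in $L^\infty$ for nonlocal operators in \cite{GR}. The iteration is of Campanato--Caffarelli type, as in \cite{KW}. For the heat kernel and its use in H\"older estimates see \cite{KS,Bass}. The absorption of $V$ is a form of Khas'minskii's lemma \cite{AS}. What we add is that two elementary bounds on $\mu$, valid for measurable $a$, together with the $L^1$ comparison, suffice for the sharp result.

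Section \ref{s:prelim} fixes notation and states three standard lemmas, which are proved in the Appendix. The three steps occupy Sections \ref{s:int}, \ref{s:flat} and \ref{s:curved}, and Theorem \ref{th:main} is deduced in Section \ref{s:proof}.

\section{Notation and preliminary results}\label{s:prelim}

Unless otherwise stated, $C$ depends only on $N,s,\Lambda,\beta$. We put $B_r^+=B_r\cap H$, $\omega(x)=(1+|x|)^{-N-2s}$ and
\[
T_r(v)=\int_{\R^N}|v(rx)|\,\omega(x)\,dx=\int_{\R^N}\frac{r^{2s}|v(x)|}{(r+|x|)^{N+2s}}\,dx .
\]
Thus $T_1$ is equivalent to the norm of $\cL^1_s$, and
\begin{equation}\label{eq:T}
T_r(v)\leq(R/r)^NT_R(v)\quad\text{if }r\leq R,\qquad T_r(v(\cdot+y))\leq CT_r(v)\quad\text{if }|y|\leq r .
\end{equation}
Condition \eqref{eq:a} is invariant under rotations. If $Lu=g$ and $r\leq1$, then $u(x_0+r\,\cdot)$ solves the same equation with a right-hand side whose $\cM_\beta$ norm is at most $r^{2s-\beta}\|g\|_{\cM_\beta}$.

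\subsection{Weak solutions}
Equations and inequalities for $u\in\cL^1_s$ are meant in the sense of distributions. For an open set $D$, let $X(D)$ be the space of functions in $H^s(\R^N)$ that vanish a.e.\ outside $D$. If $B$ is a ball, $u\in H^s_{\loc}(B)\cap\cL^1_s$ and $D\subset\subset B$, then
\[
\cE(u,\varphi)=\frac12\iint(u(x)-u(y))(\varphi(x)-\varphi(y))K(x-y)\,dx\,dy
\]
is continuous in $\varphi\in X(D)$. It equals $\int uL\varphi$ when $\varphi\in C_c^\infty(B)$.

We call $\Omega$ a \emph{graph domain in $B$} if it contains $B$, or if it coincides in $B$ with the region above a Lipschitz graph in some orthonormal coordinates. In that case an equation $Lu=g$ in $\Omega\cap B$, with $u\in H^s_{\loc}(B)\cap\cL^1_s$ and $g\in L^1_{\loc}(B)$, can be tested with every bounded $\varphi\in X(\Omega)$ that has compact support in $B$. To see this, translate $\varphi$ upwards and mollify it. The same holds for inequalities when $\varphi\geq0$, and the same approximation shows that $C_c^\infty(H)$ is dense in $X(H)$.

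\begin{lemma}[Comparison in $L^1$]\label{lem:comp}
Let $D\subset B_2$ be open and $g\in L^1(D)$. Let $w\in H^s_{\loc}(B_3)\cap\cL^1_s$ satisfy $w\leq0$ in $D^c$ and $\cE(w,\varphi)\leq\int_D|g|\varphi$ for all bounded nonnegative $\varphi\in X(D)$. Then $\|w_+\|_{L^1(\R^N)}\leq C\|g\|_{L^1(D)}$.
\end{lemma}

\begin{lemma}[Kato's inequality]\label{lem:kato}
Let $\Omega$ be a graph domain in $B$ and $g\in L^1_{\loc}(B)$. If $u\in H^s_{\loc}(B)\cap\cL^1_s$ satisfies $Lu=g$ in $\Omega\cap B$ and $u=0$ in $B\setminus\Omega$, then $L|u|\leq|g|$ in all of $B$.
\end{lemma}

We set $P(x)=(x_N)_+^s$. Since $P\in C^s\cap W^{1,1}_{\loc}$, we have $\|P(\cdot+y)-P\|_{L^2(B_R)}^2\leq C_R|y|^{1+s}$ for $|y|\le1$, and so $P\in H^s_{\loc}(\R^N)$. We use the classical identity $LP=0$ in $H$; see \cite[Lemma 2.6.2]{FR}. With Lemma \ref{lem:kato} and the finiteness of $T_1(\nabla P)$, this gives
\begin{equation}\label{eq:P}
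LP=0\ \text{ in }H,\qquad LP\leq0\ \text{ in }\R^N,\qquad T_1\big(P-P(\cdot-\delta e_N)\big)\leq C|\delta|\ \text{ for }|\delta|\leq1 .
\end{equation}

\subsection{The heat kernel}
For a real function $k\in L^1(\R^N)$, define the finite measure
\[
\Pi(k)=e^{-\int k}\sum_{n\geq0}\frac{k^{*n}}{n!},\qquad\text{so that}\qquad\widehat{\Pi(k)}(\xi)=\exp\int(e^{-i\xi\cdot y}-1)k(y)\,dy .
\]
Here $k^{*0}$ is the Dirac mass. If $k\geq0$, then $\Pi(k)$ is a probability measure. If $k\geq0$ and only $\int\min(1,|y|)k<\infty$, L\'evy's continuity theorem shows that $\Pi(k1_{|y|>\e})$ converges weakly, as $\e\to0$, to a probability measure whose Fourier transform is given by the same formula. We call it $\Pi(k)$ again.

The symbol of $L$ is $A(\xi)=\int(1-\cos\xi\cdot y)K(y)\,dy$, and it is comparable to $|\xi|^{2s}$. Define $p_t$ by $\widehat p_t=e^{-tA}$. It is the weak limit of $\Pi(tK1_{|y|>\e})$, hence an even probability density, and $\partial_tp_t=-Lp_t$. Throughout, $\tau=t^{1/2s}$, so that $p_t(x)=\tau^{-N}p_1(x/\tau)$.

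\begin{lemma}\label{lem:heat}
For $j\geq0$ and $t>0$ we have $|\nabla^jp_t(x)|\leq C_j\tau^{2s-j}(\tau+|x|)^{-N-2s}$. Moreover, if $\tau\leq1$ and $|\psi|+\tau^2|\nabla^2\psi|\leq\omega$, then $|L\psi|\leq C\tau^{-2s}\omega$.
\end{lemma}

Let $\Gamma_r=\int_0^{r^{2s}}p_t\,dt$, so that $\Gamma_r(x)=r^{2s-N}\Gamma_1(x/r)$. Summing over a grid of cubes of side $\tau$, we deduce from Lemma \ref{lem:heat} that, for $t,r\leq1$,
\begin{equation}\label{eq:morrey}
|\nabla^jp_t|*|g|\leq C_j\tau^{-j-\beta}\|g\|_{\cM_\beta},\qquad\Gamma_r*|g|\leq Cr^{2s-\beta}\|g\|_{\cM_\beta}.
\end{equation}

\section{Interior estimates and local boundedness}\label{s:int}

\begin{lemma}\label{lem:int}
Let $u\in\cL^1_s$.
\begin{enumerate}
\item[(i)] If $Lu=g$ in $B_1$ with $g\in\cM_\beta$, then for $0<\sigma\leq2s-\beta$,
\[
\|u\|_{C^\sigma(B_{1/2})}\leq C_\sigma\big(T_1(u)+\|g\|_{\cM_\beta}\big).
\]
\item[(ii)] If $Lu\leq g$ in $B_1$ with $0\leq g\in L^1(B_1)$, and $0$ is a Lebesgue point of $u$, then
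\[
u(0)\leq CT_1(u)+\int_{B_1}\Gamma_1g .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_t=p_t*u$. Then $U_t\to u$ at Lebesgue points as $t\to0$, and $|\nabla^jU_1|\leq C_jT_1(u)$ in $B_1$. Fix $\chi\in C_c^\infty(B_1)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_{3/4}$. For $x\in B_{1/2}$ and $t\leq1$ write
\[
-\partial_tU_t(x)=\int u\,L\big(\chi\,p_t(x-\cdot)\big)+R_t(x),\qquad R_t(x)=\int u\,L\big((1-\chi)\,p_t(x-\cdot)\big).
\]
On the support of $1-\chi$ we have $|x-y|\geq1/4$. So by Lemma \ref{lem:heat}, the function $\psi=(1-\chi)\nabla^jp_t(x-\cdot)$ satisfies $|\psi|+\tau^2|\nabla^2\psi|\leq C_j\tau^{2s-j}\omega$, and therefore
\[
|\nabla^jR_t(x)|\leq C_j\tau^{-j}T_1(u).
\]
In case (ii) we get $-\partial_tU_t(0)\leq\int_{B_1}p_tg+CT_1(u)$, and it remains to integrate over $0<t<1$.

In case (i), let $M=T_1(u)+\|g\|_{\cM_\beta}$ and $F_t=-\partial_tU_t=p_t*(\chi g)+R_t$. By \eqref{eq:morrey}, in $B_{1/2}$,
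\[
u=U_1+2s\int_0^1\tau^{2s}F_t\,\frac{d\tau}\tau,\qquad\tau^{2s}|\nabla^jF_t|\leq CM\tau^{\sigma-j}\quad(j=0,1,2).
\]
In particular $|u|\leq CM$. If $\sigma<1$, a difference of the integral with step $y$ is at most
\[
CM\int_0^1\tau^\sigma\min(1,|y|/\tau)\,\frac{d\tau}\tau\leq CM|y|^\sigma .
\]
If $\sigma>1$, the same computation applies to the gradient, with $\sigma-1$ in place of $\sigma$. If $\sigma=1$, it applies to second differences, with the factor $\min(1,|y|^2/\tau^2)$.
\end{proof}

The next lemma is the only place where the potential requires an argument.

\begin{lemma}\label{lem:bdd}
Let $\Omega$ be a graph domain in $B_1$ and $f,V\in\cM_\beta$. Let $u\in H^s_{\loc}(B_1)\cap\cL^1_s$ satisfy $Lu+Vu=f$ in $\Omega\cap B_1$ and $u=0$ in $B_1\setminus\Omega$. Then
\[
\|u\|_{L^\infty(B_{3/4})}\leq C\big(T_1(u)+\|f\|_{\cM_\beta}\big),
\]
where $C$ also depends on $\|V\|_{\cM_\beta}$.
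\end{lemma}

\begin{proof}
We first check that $Vu\in L^1_{\loc}(B_1)$. Let $V_n=\min(|V|,n)1_{B_1}$. Since $\widehat\Gamma_1=(1-e^{-A})/A$ is comparable to $(1+|\xi|^2)^{-s}$, \eqref{eq:morrey} gives
\[
\|V_n\|_{H^{-s}}^2\leq C\int V_n\,(\Gamma_1*V_n)\leq C\|V\|_{\cM_\beta}^2 .
\]
So $\int V_n|\eta u|$ is bounded in $n$ for each $\eta\in C_c^\infty(B_1)$, as required.

By Lemma \ref{lem:kato}, $w=|u|$ satisfies $Lw\leq|V|w+|f|$ in $B_1$. Let $B=B_{7/8}$, $\rho(x)=\frac78-|x|$ and $\e\in(0,\frac12)$. At a Lebesgue point $x\in B$, apply Lemma \ref{lem:int}(ii) in $B_r(x)$ with $r=\e\rho(x)$. By \eqref{eq:T} and \eqref{eq:morrey},
\[
w(x)\leq Cr^{-N}T_1(u)+C\|f\|_{\cM_\beta}+\int_{B_r(x)}\Gamma_r(x-y)|V(y)|w(y)\,dy .
\]
In this integral $\rho(x)\leq2\rho(y)$ and $\Gamma_r\leq\Gamma_\e$. Hence $z=\rho^Nw$ satisfies $z\leq M+Sz$ a.e.\ in $B$, where
\[
M=C\e^{-N}\big(T_1(u)+\|f\|_{\cM_\beta}\big),\qquad S\varphi=2^N\,\Gamma_\e*(1_B|V|\varphi).
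\]
By \eqref{eq:morrey} we can fix $\e$ so that $S1\leq\frac12$. Then $\varphi=(z-2M)_+$ satisfies $\varphi\leq S\varphi$. Since $\Gamma_\e$ is even,
\[
\int_B|V|\varphi\leq\int_B|V|\,S\varphi=\int_B|V|\varphi\,S1\leq\frac12\int_B|V|\varphi<\infty .
\]
Thus $V\varphi=0$ a.e.\ in $B$, and so $\varphi\leq S\varphi=0$. This means that $\rho^N|u|\leq2M$ in $B$.
\end{proof}

\section{Estimates at a flat boundary}\label{s:flat}

We begin with a barrier and then construct the Wiener--Hopf factor.

\begin{lemma}\label{lem:barrier}
Let $D\subset B_2^+$ be open. Let $h\in H^s_{\loc}(B_3)\cap\cL^1_s$ vanish in $B_2\setminus D$ and satisfy $\cE(h,\varphi)=0$ for all bounded $\varphi\in X(D)$. Then
\[
|h|\leq CMP\quad\text{in }B_1,\qquad\text{where }M=\|h\|_{L^\infty(B_3\setminus D)}+T_1(h1_{B_3^c}).
\]
\end{lemma}

\begin{proof}
Take $\eta\in C_c^\infty(B_2)$ with $0\leq\eta\leq1$ and $\eta=1$ on $B_1$, and let
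\[
b=C_0MP1_{B_3}+M(1-\eta)+|h|1_{B_3^c}.
\]
Then $b\geq|h|$ outside $D$. For $x\in B_2^+$, \eqref{eq:P} gives $L(P1_{B_3})(x)=\int_{B_3^c}P(y)K(x-y)\,dy\geq1/C$. The other two terms contribute at least $-CM$ to $Lb$. So for $C_0$ large, $\cE(b,\varphi)\geq0$ for all bounded nonnegative $\varphi\in X(D)$. Lemma \ref{lem:comp}, applied to $\pm h-b$ with $g=0$, gives $|h|\leq b$. Finally, $b=C_0MP$ in $B_1$.
\end{proof}

\begin{lemma}\label{lem:WH}
There is a probability density $\mu$, vanishing outside $H$, with the following properties.
\begin{enumerate}
\item[(i)] $\|\mu(\cdot+y)-\mu\|_{L^1}\leq C|y|^s$ for $y\in\R^N$.
\item[(ii)] $m(t):=\int_{\{y_N<t\}}\mu\leq Ct^s$ and $\int_{\{y_N<t\}}|y|^s\mu(y)\,dy\leq Ct^{2s}$ for $t>0$.
\item[(iii)] If $G\in L^2(\R^N)$ and $v\in X(H)$ satisfy $Lv+v=G$ in $H$, then
\[
v=\mu*(1_HW),\qquad\text{where }W(x)=\int G(x+y)\mu(y)\,dy .
\]
\end{enumerate}
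\end{lemma}

\begin{proof}
For $0<t\leq\infty$ define
\[
\ell_t=1_H\int_0^tp_r\,\frac{e^{-r}dr}r,\qquad\mu_t=\Pi(\ell_t),\qquad\ell=\ell_\infty,\qquad\mu=\mu_\infty .
\]
By Lemma \ref{lem:heat}, $\ell(y)\leq C\min(|y|^{-N},|y|^{-N-2s})$. So each $\mu_t$ is a well defined probability measure on $\overline H$. We also write $k_\e=\ell1_{|y|>\e}$.

(i) Let $\lambda(t)=\frac12\int_t^\infty e^{-r}\frac{dr}r$, and note that $e^{-\lambda(t)}\leq Ct^{1/2}=C\tau^s$. Since $\int_Hp_r=\frac12$,
\[
\log\widehat\mu_t=\int_0^t\Big(\widehat{1_Hp_r}-\frac12\Big)\frac{e^{-r}dr}r,\qquad\text{so}\qquad
\partial_t\big(e^{-\lambda(t)}\widehat\mu_t\big)=e^{-\lambda(t)}\,\widehat\mu_t\,\widehat{1_Hp_t}\,\frac{e^{-t}}t .
\]
Integrating from $0$ to $\infty$, we find
\begin{equation}\label{eq:mixture}
\mu=\int_0^\infty e^{-\lambda(t)}\,\mu_t*(1_Hp_t)\,\frac{e^{-t}dt}t .
\end{equation}
In particular $\mu$ has a density. By Lemma \ref{lem:heat}, the gradient of $1_Hp_t$ is a measure of total variation at most $C/\tau$. As $\mu_t$ has mass one, it follows that
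\[
\|\mu(\cdot+y)-\mu\|_{L^1}\leq C\int_0^\infty\tau^s\min(1,|y|/\tau)\,\frac{d\tau}\tau\leq C|y|^s .
\]

(ii) The first bound follows from (i), because $\mu(\cdot-te_N)$ vanishes on $Z=\{y_N<t\}$. For the second, suppose that $y\in Z$ is a sum of $n$ vectors $y^j\in H$. Then $|y|^s\leq\sum_j|y^j|^s$, and each $y^j$ and each $y-y^j$ lies in $Z$. Hence
\[
\int_Z|y|^sk_\e^{*n}\leq n\,k_\e^{*(n-1)}(Z)\int_Z|y|^s\ell,\qquad\int_Z|y|^s\ell\leq C\int_{\{0<y_N<t\}}|y|^{s-N}dy\leq Ct^s .
\]
Summing the series, we get $\int_Z|y|^s\,d\Pi(k_\e)\leq Ct^s\,\Pi(k_\e)(Z)$. Now let $\e\to0$. Since $|y|^s1_Z$ is lower semicontinuous and $\mu(\partial Z)=0$, we obtain $\int_Z|y|^s\mu\leq Ct^sm(t)\leq Ct^{2s}$.

(iii) Since $p_r$ is even,
\[
\log|\widehat\mu|^2=-2\int(1-\cos\xi\cdot y)\,\ell(y)\,dy=-\int_0^\infty(1-e^{-rA})\frac{e^{-r}dr}r=-\log(1+A).
\]
Therefore $F\mapsto\mu*F$ is an isometry from $L^2(\R^N)$ onto $H^s(\R^N)$ with the scalar product $\cE(v,\varphi)+\int v\varphi$. Write $v=\mu*F$.

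We claim that $F=0$ outside $H$. The functions $\Pi(-k_\e)*v$ vanish outside $H$, because $\Pi(-k_\e)$ is a finite measure on $\overline H$. Their Fourier transforms $\widehat v/\widehat{\Pi(k_\e)}$ converge pointwise to $\widehat F$. They are dominated by $|\widehat F|$, since $|\widehat{\Pi(k_\e)}|\geq|\widehat\mu|$. So $\Pi(-k_\e)*v\to F$ in $L^2$, which proves the claim.

If $\psi\in L^2$ vanishes outside $H$, then $\varphi=\mu*\psi\in X(H)$ is an admissible test function, and
\[
\int F\psi=\cE(v,\varphi)+\int v\varphi=\int G\,(\mu*\psi)=\int W\psi .
\]
Thus $F=1_HW$.
\end{proof}

\begin{proposition}\label{prop:flat}
Let $h\in H^s_{\loc}(B_1)\cap\cL^1_s$ satisfy $Lh=0$ in $B_1^+$ and $h=0$ in $B_1\setminus H$. Then there is $c\in\R$ such that $|c|\leq CT_1(h)$ and
\[
T_r(h-cP)\leq Cr^{2s}|\log r|\,T_1(h)\qquad\text{for }0<r\leq\tfrac12 .
\]
\end{proposition}

\begin{proof}
We may assume that $T_1(h)=1$.

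\emph{Step 1: a $C^s$ bound.} By Lemma \ref{lem:bdd}, $|h|\leq C$ in $B_{3/4}$. Lemma \ref{lem:barrier}, applied to $h(\cdot/4)$ with $D=B_2^+$, then gives $|h|\leq CP$ in $B_{1/4}$. Consequently $T_{x_N}(h(x+\cdot))\leq Cx_N^s$ for $x\in B_{1/8}^+$. Lemma \ref{lem:int}(i) in $B_{x_N}(x)$, with $g=0$ and $\sigma=\beta=s$, shows that $|h(x)-h(y)|\leq C|x-y|^s$ when $|x-y|<x_N/2$. For the other $y\in B_{1/8}$ with $y_N\leq x_N$, this inequality follows from $|h|\leq CP$. Hence $\|h\|_{C^s(B_{1/8})}\leq C$.

\emph{Step 2: the formula.} Take $\eta\in C_c^\infty(B_{1/10})$ with $\eta=1$ on $B_{1/20}$, and let $v=\eta h\in X(H)$. For $\varphi\in C_c^\infty(H)$ we have $\cE(h,\eta\varphi)=0$. Subtracting this from $\cE(v,\varphi)$ and using the evenness of $K$, we find that $Lv+v=G$ in $H$, where
\[
G(x)=v(x)+PV\int(\eta(x)-\eta(y))\,h(y)K(x-y)\,dy .
\]
We have $|G|\leq C\omega$. This is clear outside $B_{1/9}$. For $x\in B_{1/9}$, write $h(y)=h(x)+(h(y)-h(x))$. The first term gives $h(x)L\eta(x)$. The second gives a bounded integral by Step 1, because $1+s>2s$.

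We can now apply Lemma \ref{lem:WH}. By (i), $\|W\|_{C^s(\R^N)}\leq C$. By (iii) and (ii), for $x\in B_{1/20}^+$,
\begin{equation}\label{eq:exp}
|h(x)-W(0)m(x_N)|\leq C\int_{\{y_N<x_N\}}(|x|^s+|y|^s)\mu(y)\,dy\leq C|x|^{2s}.
\end{equation}

\emph{Step 3: from $m$ to $P$.} The function $P$ itself satisfies the hypotheses. So \eqref{eq:exp} provides $c_*\in\R$ with $|t^s-c_*m(t)|\leq Ct^{2s}$ for $0<t<1/20$. Letting $t\to0$ and using $m(t)\leq Ct^s$, we see that $|c_*|\geq1/C$. With $c=W(0)/c_*$, we therefore have $|c|\leq C$ and $|h-cP|\leq C|x|^{2s}$ in $B_{1/20}$. Finally,
\[
T_r(h-cP)\leq Cr^{2s}\int_{B_{1/20}}\frac{dx}{(r+|x|)^N}+Cr^{2s}T_1(h-cP)\leq Cr^{2s}|\log r| .\qedhere
\]
\end{proof}

\section{Growth estimates at a curved boundary}\label{s:curved}

\begin{lemma}\label{lem:approx}
Let $\delta\in(0,1)$, and let $\Omega$ be a graph domain in $B_4$ with
\[
B_4\cap\{x_N>\delta\}\subset\Omega\cap B_4\subset H .
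\]
Let $g\in\cM_\beta$, and let $u\in H^s_{\loc}(B_4)\cap\cL^1_s$ satisfy $Lu=g$ in $\Omega\cap B_4$ and $u=0$ in $B_4\setminus\Omega$. Then there is a function $h$ that satisfies the hypotheses of Proposition \ref{prop:flat} and
\[
\|u-h\|_{L^1(\R^N)}\leq C\big(\|g\|_{\cM_\beta}+\delta\,T_1(u)\big).
\]
\end{lemma}

\begin{proof}
Let $D_0=\Omega\cap B_2$ and $D=D_0\cup B_1^+$. Since $D$ is bounded, $\cE$ is an equivalent scalar product on $X(D)$. So there is $h\in u+X(D)$ with $\cE(h,\varphi)=0$ for all $\varphi\in X(D)$. In particular $Lh=0$ in $B_1^+$ and $h=u=0$ in $B_2\setminus D$.

Lemma \ref{lem:bdd}, rescaled to $B_4$, bounds $u$ in $B_3$. As $h=u$ outside $D$, Lemma \ref{lem:barrier} gives
\[
|h|\leq MP\quad\text{in }B_1,\qquad M=C\big(T_1(u)+\|g\|_{\cM_\beta}\big).
\]
Let $\zeta=P-P(\cdot-\delta e_N)\geq0$. We claim that $|u-h|\leq M\zeta$ outside $D_0$. Indeed, $u=h$ outside $D$, while on $D\setminus D_0=B_1^+\setminus\Omega$ we have $u=0$ and $x_N\leq\delta$, so that $\zeta=P$ there.

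By \eqref{eq:P}, $L\zeta\geq0$ in $H$. Hence Lemma \ref{lem:comp} applies in $D_0$ to both functions $\pm(u-h)-M\zeta$. Since $u-h$ vanishes outside $B_2$, we conclude that
\[
\|u-h\|_{L^1(\R^N)}\leq M\|\zeta\|_{L^1(B_2)}+C\|g\|_{L^1(B_2)}\leq CM\delta+C\|g\|_{\cM_\beta}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:growth}
Let $\beta\in(0,s)$, $0<\alpha\leq s-\beta$ and $\kappa>0$. Let $\Omega$ be a graph domain in $B_1$ with
\begin{equation}\label{eq:flatness}
B_1\cap\{x_N>\kappa|x|^{1+\alpha}\}\subset\Omega\cap B_1\subset\{x_N>-\kappa|x|^{1+\alpha}\}.
\end{equation}
Let $u\in H^s_{\loc}(B_1)\cap\cL^1_s$ satisfy $Lu=g$ in $\Omega\cap B_1$ and $u=0$ in $B_1\setminus\Omega$, with $T_1(u)+\|g\|_{\cM_\beta}\leq1$. Then for every $r\in(0,1]$ there is $c\in\R$ such that
\[
|c|\leq C,\qquad T_r(u-cP)\leq Cr^{s+\alpha},
\]
where $C$ also depends on $\alpha$ and $\kappa$.
\end{proposition}

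\begin{proof}
We first record the cost of a vertical shift. By \eqref{eq:T} and \eqref{eq:P}, for all $v\in\cL^1_s$ and $c\in\R$,
\begin{equation}\label{eq:shift}
T_r\big(v(\cdot+\delta e_N)-cP\big)\leq CT_r(v-cP)+Cr^{-N}|c\delta|\qquad\text{if }|\delta|\leq r\leq1 .
\end{equation}
Let $\theta\in(0,\frac12)$ be a number to be fixed below, and put
\[
r_k=\theta^kr_0,\qquad\delta_k=25\kappa r_k^\alpha,\qquad u_k(x)=r_k^{-s}u(r_kx),
\]
where $r_0\leq\frac15$ is so small that $\delta_0\leq\theta$. Starting from $c_0=0$, we define numbers $c_k$ inductively, and we write
\[
E_k=T_1(u_k-c_kP),\qquad\e_k=r_k^\alpha(1+|c_k|+E_k).
\]
Until $\theta$ is fixed, $C$ is independent of $\theta$ and $r_0$.

By \eqref{eq:flatness}, Lemma \ref{lem:approx} applies to $\tilde u=u_k(\cdot-\delta_ke_N)$ with $\delta=2\delta_k$. The right-hand side of its equation has norm at most $r_k^{s-\beta}\leq r_k^\alpha$, and $T_1(\tilde u)\leq C(E_k+|c_k|)$. We obtain $h$ with $\|\tilde u-h\|_{L^1}\leq C\e_k$. By \eqref{eq:shift}, $T_1(h-c_kP)\leq C(E_k+\e_k)$. Proposition \ref{prop:flat}, applied to $h-c_kP$, now gives $c_{k+1}$ such that
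\[
|c_{k+1}-c_k|\leq C(E_k+\e_k),\qquad T_\theta(h-c_{k+1}P)\leq C\theta^{2s}|\log\theta|\,(E_k+\e_k).
\]
In particular $\delta_k|c_{k+1}|\leq C\e_k$. We go back from $h$ to $\tilde u$ by \eqref{eq:T}, and from $\tilde u$ to $u_k$ by \eqref{eq:shift}. This yields
\[
E_{k+1}=\theta^{-s}T_\theta(u_k-c_{k+1}P)\leq C\theta^s|\log\theta|\,E_k+C\theta^{-N-s}\e_k .
\]
Since $\alpha<s$, we can fix $\theta$ so that $C\theta^s|\log\theta|\leq\frac12\theta^\alpha$. Then $b_k=r_k^{-\alpha}E_k$ satisfies, for some $C_1\geq1$,
\[
b_{k+1}\leq\tfrac12b_k+C_1(1+|c_k|)+C_1r_k^\alpha b_k,\qquad|c_{k+1}|\leq|c_k|+C_1r_k^\alpha(1+|c_k|+b_k).
\]
So $Q_k=\max\{b_k,\,2C_1(1+|c_k|)\}$ satisfies $Q_{k+1}\leq(1+Cr_k^\alpha)Q_k$. As $Q_0\leq C$ and $\sum r_k^\alpha<\infty$, the sequence $Q_k$ is bounded by a constant $C$.

Thus $|c_k|\leq C$ and $T_{r_k}(u-c_kP)=r_k^{s+\alpha}b_k\leq Cr_k^{s+\alpha}$. The other radii follow from \eqref{eq:T}, taking $c=c_k$ if $r_{k+1}<r\leq r_k$ and $c=0$ if $r>r_0$.
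\end{proof}

\section{Proof of the main result}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume that $\|u\|_{\cL^1_s}+\|f\|_{\cM_\beta}\leq1$. Constants now have the dependence stated in the theorem.

(i) Let $r$ be the distance from $\Omega_1$ to the complement of $\Omega\cap B_1$, and let $x\in\Omega_1$. Lemma \ref{lem:bdd}, rescaled to $B_r(x)$, gives $|u|\leq C$ in $B_{r/2}(x)$. So $g=(f-Vu)1_{B_{r/2}(x)}$ satisfies $\|g\|_{\cM_\beta}\leq C$, and Lemma \ref{lem:int}(i) gives $\|u\|_{C^{2s-\beta}(B_{r/4}(x))}\leq C$. These bounds are uniform in $x$, which proves (i).

(ii) Let $\alpha=\min(\gamma,s-\beta)$ and $q=u/d^s$. As in (i), Lemma \ref{lem:bdd} bounds $u$ near $0$. After a rotation and a fixed dilation, we may therefore assume that $\Omega$ coincides in $B_2$ with the region above a $C^{1,\alpha}$ graph, that $u\in H^s(B_2)$ vanishes in $B_2\setminus\Omega$, and that
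\[
Lu=g\quad\text{in }\Omega\cap B_2,\qquad T_1(u)+\|g\|_{\cM_\beta}\leq C .
\]
The inner unit normal $\nu$ is of class $C^\alpha$. At each $z\in\partial\Omega\cap B_1$, condition \eqref{eq:flatness} holds with a uniform $\kappa$, in coordinates where $z=0$ and $\nu(z)=e_N$.

\emph{Step 1: balls away from the boundary.} Let $x_0\in\Omega\cap B_{1/4}$ and $\rho=d(x_0)$. Let $z$ be a nearest boundary point, so that $x_0=z+\rho\nu(z)$, and put $l(x)=(x-z)\cdot\nu(z)$. By Proposition \ref{prop:growth} and \eqref{eq:T}, there is $c$ with $|c|\leq C$ such that $v=u-c\,l_+^s$ satisfies $T_\rho(v(x_0+\cdot))\leq C\rho^{s+\alpha}$. Both $d$ and $l$ are positive in $B_\rho(x_0)$, so $Lv=g$ there. For $y\in B_{1/2}$ set
\[
\tilde v(y)=\rho^{-s}v(x_0+\rho y),\qquad\tilde d(y)=\rho^{-1}d(x_0+\rho y),\qquad\tilde l(y)=\rho^{-1}l(x_0+\rho y).
\]
Lemma \ref{lem:int}(i) gives $\|\tilde v\|_{C^\alpha(B_{1/2})}\leq C(\rho^\alpha+\rho^{s-\beta})\leq C\rho^\alpha$.

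The functions $\tilde d$ and $\tilde l$ are $1$-Lipschitz, take values in $[\frac12,\frac32]$, and agree at $0$. For a.e.\ $x\in B_{\rho/2}(x_0)$ we have $\nabla d(x)=\nu(\bar x)$, where $\bar x$ is the boundary point nearest to $x$, and $|\bar x-z|\leq3\rho$. Hence $|\nabla(\tilde d-\tilde l)|\leq C\rho^\alpha$ a.e., and $(\tilde l/\tilde d)^s-1$ has Lipschitz norm at most $C\rho^\alpha$. Since
\[
q(x_0+\rho\,\cdot)=c+c\big((\tilde l/\tilde d)^s-1\big)+\tilde v\,\tilde d^{-s},
\]
we conclude that
\begin{equation}\label{eq:whitney}
|q(x_0)|\leq C,\qquad|q(x)-q(x_0)|\leq C|x-x_0|^\alpha\quad\text{if }|x-x_0|<d(x_0)/2 .
\end{equation}

\emph{Step 2: arbitrary pairs of points.} Since the graph is Lipschitz, there is $\e\in(0,\frac14)$ such that $d(x+te_N)\geq4\e t$ for $x\in\Omega\cap B_{1/8}$ and $0<t<\frac18$. By \eqref{eq:whitney},
\[
|q(x+te_N)-q(x+(1-\e)te_N)|\leq Ct^\alpha .
\]
Summing a geometric series, we get $|q(x+te_N)-q(x)|\leq Ct^\alpha$. Now let $\varrho=\e/16$, take distinct $x,y\in\Omega\cap B_\varrho$, and put $t=|x-y|/\e$. Then \eqref{eq:whitney} also gives $|q(x+te_N)-q(y+te_N)|\leq Ct^\alpha$. Therefore $|q(x)-q(y)|\leq C|x-y|^\alpha$. So $q$ extends to $B_\varrho\cap\overline\Omega$, with $\|q\|_{C^\alpha(B_\varrho\cap\overline\Omega)}\leq C$.
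\end{proof}

\section{Appendix: proofs of the preliminary lemmas}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
Test with $\varphi=\min(w_+/\e,1)\in X(D)$. The integrand of $\cE(w,\varphi)$ is nonnegative. Keeping only the pairs with one point in $D$ and the other outside $B_2$, we get
\[
\int_D|g|\geq\cE(w,\varphi)\geq\int_Dw(x)\varphi(x)\int_{B_2^c}K(x-y)\,dy\,dx\geq\frac1C\int_Dw\varphi .
\]
It remains to let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kato}]
Let $0\leq\varphi\in C_c^\infty(B)$ and $J(t)=\sqrt{t^2+\e^2}$. Since $J$ is convex,
\[
\big(J(u(x))-J(u(y))\big)\big(\varphi(x)-\varphi(y)\big)\leq\big(u(x)-u(y)\big)\big(J'(u(x))\varphi(x)-J'(u(y))\varphi(y)\big).
\]
As $J'$ is Lipschitz with $|J'|\leq1$ and $J'(0)=0$, the function $J'(u)\varphi$ is a bounded element of $X(\Omega)$ with compact support in $B$. Hence
\[
\int J(u)L\varphi=\cE(J(u),\varphi)\leq\cE(u,J'(u)\varphi)\leq\int|g|\varphi,
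\]
and we let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:heat}]
We use the elementary inequality $\omega*\omega\leq C\omega$. By scaling, it suffices to prove the first bound for $t=1$. The function $A_0(\xi)=\int_{B_1}(1-\cos\xi\cdot y)K(y)\,dy$ is smooth, with $A_0\geq|\xi|^{2s}/C-C$ and $|\nabla^jA_0|\leq C_j(1+|\xi|)$ for $j\geq1$. So $e^{-A_0}$ is the Fourier transform of a Schwartz function $\phi$, and $|\nabla^j\phi|\leq C_j\omega$. With $k=K1_{B_1^c}\leq C\omega$, we have $p_1=\phi*\Pi(k)$ and $|\nabla^j\phi*k^{*n}|\leq C_jC^n\omega$. Summing the series gives $|\nabla^jp_1|\leq C_j\omega$.

For the second bound, write $L\psi(x)=\frac12\int(2\psi(x)-\psi(x+y)-\psi(x-y))K(y)\,dy$. If $|y|<1$, then $\omega(x\pm y)\leq C\omega(x)$. So the region $|y|<\tau$ contributes at most $C\tau^{-2s}\omega(x)$ by Taylor's formula, and so does the region $\tau<|y|<1$ by the bound on $|\psi|$. The region $|y|>1$ contributes at most $C(\omega+\omega*\omega)(x)\leq C\omega(x)$.
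\end{proof}

\end{document}
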